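\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} #2.\par\nopagebreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\sg}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\cn}[1]{N_\de({#1})}

\begin{document}
\title{A short proof of the asymmetric discretised ring theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of O'Regan's asymmetric discretised ring theorem. The only result we quote is the Pl\"unnecke--Ruzsa inequality.
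\end{abstract}
\maketitle

\section{Introduction}
This note gives a short proof of the following result of O'Regan \cite[Theorem 1.1]{OR}.

\begin{theorem}\label{thm.main}
For all $0<\ka<\sg<1$ there are $\e,\de_0>0$ with the following property. If $0<\de<\de_0$, and $A,B,C\subset[1,2]$ are $\de$-separated sets such that $\#A=\de^{-\sg}$ and both $B$ and $C$ are $(\de,\ka,\de^{-\e})$-sets, then
\begin{equation}\label{eq.result}
\cn{A+B}+\cn{AC}>\de^{-\e}\#A.
\end{equation}
\end{theorem}

We write $\#$ for cardinality and $N_\de$ for the covering number at scale $\de$. Note that $A$ is not required to be non-concentrated.

The symmetric problem, where $A=B=C$, was posed by Katz and Tao \cite{KT} and solved by Bourgain \cite{Bou03}, with the extension to $\ka<\sg$ due to Bourgain and Gamburd \cite{BG}. Shorter arguments were later found by Guth, Katz and Zahl \cite{GKZ} and by O'Regan, Shmerkin and Wang \cite{OSW}. The asymmetric problem in prime fields was solved by Bourgain \cite{Bou05}, and Murphy \cite{Mur} gave another proof. The argument in \cite{OR} follows \cite{Bou05}. Its main input is the Fourier decay of multiplicative convolutions \cite{Bou10,OdSS}, which is itself derived from discretised sum-product estimates.

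Our proof uses no Fourier analysis and assumes no sum-product estimate. It has two parts. The first, Proposition \ref{prop.growth}, says that if $M$ and $G$ are non-concentrated and $M$ has small measure, then $M+gM$ is much larger than $M$ for some $g\in G$. This is a form of \cite[Theorem 2]{Bou10}, and the simplest earlier proof known to us is that of \cite[Theorem 1.2]{OSW}. There, following Edgar and Miller \cite{EM}, one takes a generic linear form and eliminates its variables one by one, until a polynomial image of $G$ is shown to have large measure. The polynomial is then taken apart by Ruzsa calculus. From \cite{OSW} we borrow the generic linear form, a rescaling lemma, and the idea of forcing linear relations by pigeonholing integer translates. What is new is that we find a full set of relations at once and insert them into a single volume computation. The elimination, the polynomial and the calculus for products are then all unnecessary.

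In the second part we start from the pair $(A,B)$ and repeatedly replace a pair $(A',M)$ by
\[
(A'\cap gA',\ M+gM).
\]
If $AC$ is small, there are many $g$ for which the first set stays large. If $A+B$ is also small, this forces the second set to stay small. But Proposition \ref{prop.growth} lets us make it grow at every step. Finding dilates with a large intersection by Cauchy--Schwarz is a standard device, see for example \cite{BKT}. A bounded iteration with squared losses also underlies the asymmetric Balog--Szemer\'edi--Gowers theorem \cite[Theorem 2.35]{TV} and Murphy's proof, and long sums of dilates of $B$ were studied by Orponen \cite{Orp}.

\section{Preliminary definitions and results}

\subsection*{Notation and non-concentration}
We reserve $|E|$ for the Lebesgue measure of $E$ in its ambient Euclidean space. The notation $a\lesssim b$ means that $a/b$ is at most a constant, whose dependence on parameters is shown by a subscript or stated in the text. For $E\subset\R$ and $v\in\R^n$, the set $E^n$ is the Cartesian power, and $v\cdot E^n=v_1E+\dots+v_nE$. We put
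\[
\Sigma_k(E)=\{x_1+\dots+x_k-x_{k+1}-\dots-x_{2k}:x_1,\dots,x_{2k}\in E\}.
\]
This set contains every sum of at most $k$ elements of $E-E$. For $r>0$ let $[E]_r=\{\lfloor x/r\rfloor:x\in E\}\subset\Z$. If $E$ is compact, then
\begin{equation}\label{eq.grid}
r\,\#[E]_r\to|E|\qquad\text{as }r\to0,
\end{equation}
because the intervals $[ir,(i+1)r)$ with $i\in[E]_r$ cover $E$ and lie in its $r$-neighbourhood.

Let $0<\ka<1$ and $L\geq1$. The number $\cn E$ is the minimal size of a cover of $E$ by intervals of length $\de$. A non-empty bounded set $E\subset\R$ is a \emph{$(\de,\ka,L)$-set} if
\[
\cn{E\cap(x-r,x+r)}\leq Lr^\ka\cn E\qquad\text{for all }x\in\R,\ \de\leq r\leq1.
\]
We mostly use a version of this condition that involves no scale. A compact set $E\subset\R$ is \emph{$(\ka,L)$-Frostman} if there is a Borel probability measure $\mu$ on $E$ such that
\[
\mu(I)\leq L|I|^\ka\qquad\text{for every interval }I.
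\]
This property survives translating $E$, passing to a compact superset, and increasing $L$.

\subsection*{Three standard lemmas}
The first is the Pl\"unnecke--Ruzsa inequality.

\begin{lemma}\label{lem.pr}
Let $X,Y\subset\R$ be non-empty and compact, with $|X|>0$ and $|X+Y|\leq L|X|$. Then $|\Sigma_k(Y)|\lesssim_kL^{2k}|X|$ for every integer $k\geq1$.
\end{lemma}
\begin{proof}
For finite subsets of $\Z$, with cardinality in place of measure, the inequality holds with constant $1$; see \cite[Theorem 1.2]{Pet}, where a short proof is given. We apply it to $[X]_r$ and $[Y]_r$. Since
\[
[X]_r+[Y]_r\subset[X+Y]_r+\{-1,0\},\qquad
[\Sigma_k(Y)]_r\subset\Sigma_k([Y]_r)+\{-k,\dots,k\},
\]
letting $r\to0$ and using \eqref{eq.grid} gives $|\Sigma_k(Y)|\leq(2k+1)(2L)^{2k}|X|$.
\end{proof}

The second is a case of Marstrand's projection theorem \cite{Mar}. We include the usual proof, as in \cite[Chapter 9]{Mat}.

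\begin{lemma}\label{lem.marstrand}
If $X$ is $(\ka,L)$-Frostman and $n\ka\geq2$, then
\[
\int_{[0,1]^n}\frac{dv}{|v\cdot X^n|}\lesssim_nL^n.
\]
\end{lemma}
\begin{proof}
Let $\mu$ be the measure on $X$ given by the definition, let $x,y\in X^n$ be independent with law $\mu^n$, and put $D=\max_i|x_i-y_i|$. For $s\leq1$ we have $\mathbb P(D\leq s)\leq(2L)^ns^2$, so
\[
\mathbb E\,D^{-1}=\int_0^\infty\mathbb P(D\leq s)\,\frac{ds}{s^2}\leq(2L)^n+1.
\]
By Cauchy--Schwarz,
\[
\frac1{\#[v\cdot X^n]_r}\leq\mathbb P\bigl(|v\cdot(x-y)|\leq r\bigr).
\]
For fixed $x\neq y$, the set of $v\in[0,1]^n$ with $|v\cdot(x-y)|\leq r$ has measure at most $2r/D$. Hence the integral of the right-hand side over $v$ is at most $2r\,\mathbb E\,D^{-1}$. Divide by $r$, let $r\to0$, and apply \eqref{eq.grid} and Fatou's lemma.
\end{proof}

The third removes the Frostman constant by rescaling. This well-known trick appears, for instance, in the proof of \cite[Theorem 1.2]{OSW}.

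\begin{lemma}\label{lem.zoom}
Let $G\subset[0,3]$ be $(\ka,L)$-Frostman. Then there are points $h,h+t\in G$, with $t\geq(2L)^{-2/\ka}$, such that
\[
X=\{x\in[0,1]:h+tx\in G\}
\]
is $(\ka/2,1)$-Frostman.
\end{lemma}
\begin{proof}
Let $\mu$ be the measure on $G$ given by the definition. The ratio $\mu(I)/|I|^{\ka/2}$ is continuous in the endpoints of the interval $I\subset[0,3]$ and is at most $L|I|^{\ka/2}$. It therefore attains its maximum, say at $I=[h,h+t]$. Comparison with $[0,3]$ gives $Lt^{\ka/2}\geq3^{-\ka/2}\geq1/2$. Both endpoints lie in $G$, since otherwise we could shorten $I$ without losing mass. By maximality, $\mu(I')/\mu(I)\leq(|I'|/t)^{\ka/2}$ for every interval $I'\subset I$. So the normalised restriction of $\mu$ to $I$, rescaled to $[0,1]$, is the required measure on $X$.
\end{proof}

\subsection*{Growth under sums of dilates}
The next result is the heart of the argument.

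\begin{proposition}\label{prop.growth}
For every $0<\ka<1$ there is $p\geq1$ with the following property. Let $L\geq2$, and let $M\subset\R$ and $G\subset[0,3]$ be $(\ka,L)$-Frostman. If $0<|M|<L^{-p}$, then
\[
|M+gM|>L|M|\qquad\text{for some }g\in G.
\]
\end{proposition}
\begin{proof}
Suppose that $|M|>0$ and that $|M+gM|\leq L|M|$ for all $g\in G$. We must bound $|M|$ from below. Implicit constants in this proof depend only on $\ka$.

\step{1}{Choosing a linear form}
Let $n=\lceil4/\ka\rceil$, and take $h,t,X$ from Lemma \ref{lem.zoom}. Since $2L\leq L^2$, we have $t\geq L^{-n}$. By Lemma \ref{lem.marstrand}, the mean of $|v\cdot X^n|^{-1}+L^{-n}|v\cdot M^n|^{-1}$ over $[0,1]^n$ is $\lesssim1$. We may therefore fix $v\in[0,1]^n$ with
\begin{equation}\label{eq.v}
|v\cdot X^n|\gtrsim1\qquad\text{and}\qquad|v\cdot M^n|\gtrsim L^{-n}.
\end{equation}

\step{2}{Finding $n$ independent relations}
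As $v\cdot X^n\subset[0,n]$, its image in $\R/\Z$ has measure at least $|v\cdot X^n|/n$. By \eqref{eq.v}, this exceeds $1/J$ for some positive integer $J$ depending only on $\ka$. So for each $1\leq i\leq n$, two of the $J$ sets
\[
v\cdot X^n+2njv_i,\qquad1\leq j\leq J,
\]
intersect modulo $1$. In other words, there are an integer $1\leq j_i<J$ and vectors $x_i,y_i\in X^n$ such that
\begin{equation}\label{eq.relation}
w_i=2nj_ie_i+x_i-y_i\qquad\text{satisfies}\qquad v\cdot w_i\in\Z,
\end{equation}
where $e_1,\dots,e_n$ is the standard basis. Note that $|v\cdot w_i|\leq2nJ$.

Let $W$ be the matrix with columns $w_1,\dots,w_n$. It is the sum of a diagonal matrix with diagonal entries at least $2n$ and a matrix with entries in $[-1,1]$. The latter has operator norm at most $n$. Thus every singular value of $W$ is at least $n$, and in particular $|\det W|\geq1$.

\step{3}{Computing a volume in two ways}
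Consider the compact set
\[
Z=\{(u+Wz,\,-v\cdot Wz):u,z\in M^n\}\subset\R^n\times\R.
\]
The shear $(a,s)\mapsto(a,s+v\cdot a)$ preserves volume and maps $Z$ onto
\[
\{(u+Wz,\,v\cdot u):u,z\in M^n\}.
\]
At each height in $v\cdot M^n$, the horizontal slice of this set contains a translate of $W(M^n)$. Fubini's theorem and \eqref{eq.v} give
\begin{equation}\label{eq.lower}
|Z|\geq|v\cdot M^n|\,|\det W|\,|M|^n\gtrsim L^{-n}|M|^n.
\end{equation}

For an upper bound, let $F\subset G$ consist of $h$, $h+t$, and the points $h+t\xi$ where $\xi$ is a coordinate of some $x_i$ or $y_i$. Then $\#F\leq2n^2+2$, and $F-F$ contains $\pm t$ and every coordinate of each $t(x_i-y_i)$. By \eqref{eq.relation}, every entry of $tW$, and every number $t\,v\cdot w_i$, is a sum of at most $2nJ$ elements of $F-F$. Put $Y=\bigcup_{g\in F}gM$, so that $(F-F)M\subset Y-Y$. Since $Wz=\sum_iz_iw_i$, it follows that
\[
tZ\subset\Sigma_k(Y)^{n+1},\qquad\text{where }k=2n^2J+1.
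\]
Our assumption gives $|M+Y|\leq\sum_{g\in F}|M+gM|\lesssim L|M|$. So by Lemma \ref{lem.pr},
\begin{equation}\label{eq.upper}
|Z|\leq\bigl(t^{-1}|\Sigma_k(Y)|\bigr)^{n+1}\lesssim\bigl(L^{n+2k}|M|\bigr)^{n+1}.
\end{equation}
Together, \eqref{eq.lower} and \eqref{eq.upper} yield $|M|\gtrsim L^{-n-(n+1)(n+2k)}$. As $L\geq2$, we conclude that $|M|\geq L^{-p}$ for some $p\geq1$ depending only on $\ka$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

\step{1}{Choosing the constants}
Let $p=p(\ka)$ be as in Proposition \ref{prop.growth}, and set
\[
\eta=\frac{1-\sg}{2p},\qquad m=\lceil1/\eta\rceil,\qquad\e=\frac{\eta}{4^{m+2}},\qquad K=6\de^{-\e},\qquad L=\de^{-\eta}.
\]
Throughout, $\de$ is small in terms of $\ka$ and $\sg$. In particular, we may assume that $L\geq2$ and
\begin{equation}\label{eq.KL}
K^{4^{m+1}}=6^{4^{m+1}}L^{1/4}\leq L^{1/2}.
\end{equation}
Assume, for a contradiction, that $A,B,C$ satisfy the hypotheses of the theorem but not \eqref{eq.result}.

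\step{2}{Passing to Lebesgue measure}
Write $\tilde E=E+[0,\de]$. The sets $\tilde A,\tilde B,\tilde C$ are compact subsets of $[1,3]$, and $|\tilde A|=\de\,\#A$. Since $\tilde A+\tilde B\subset A+B+[0,2\de]$ and $\tilde A\tilde C\subset AC+[0,5\de]$, both of these sets have measure at most $K|\tilde A|$.

Let $\mu$ be normalised Lebesgue measure on $\tilde B$, and let $I$ be an interval. If $\de\leq|I|\leq1$, the points $b\in B$ with $|[b,b+\de]\cap I|>0$ lie in an open interval of length $2|I|$. An interval of length $\de$ contains at most two points of $B$, so non-concentration gives $\mu(I)\leq2\de^{-\e}|I|^\ka$. Non-concentration at $r=\de$ also gives $\#B\geq\de^{\e-\ka}$, so if $|I|<\de$ then
\[
\mu(I)\leq\frac{|I|}{\de\,\#B}\leq\de^{-\e}|I|^\ka.
\]
The case $|I|>1$ is trivial. Thus $\tilde B$ is $(\ka,K)$-Frostman, and likewise so is $\tilde C$.

We now drop the tildes. From here on $A,B,C\subset[1,3]$ are compact, $B$ and $C$ are $(\ka,K)$-Frostman, and
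\begin{equation}\label{eq.setup}
|A|=\de^{1-\sg}=L^{-2p},\quad|B|\geq\de,\quad|A+B|\leq K|A|,\quad|AC|\leq K|A|.
\end{equation}

\step{3}{Using the small product set}

\begin{claim}\label{claim.product}
Let $A'\subset A$ be compact with $|A'|\geq\la|A|$, where $\la>0$, and put $\la'=(\la/K)^2$. Then
\[
G=\{g\in[1/3,3]:|A'\cap gA'|\geq\la'|A|\}
\]
is $(\ka,K^2/\la')$-Frostman.
\end{claim}
\begin{proof}
The set $G$ is compact, because $|A'\cap gA'|$ is continuous in $g$. Let $\mu$ be the Frostman measure on $C$. The function $f=\int\mathbf 1_{cA'}\,d\mu(c)$ vanishes outside $AC$ and has integral at least $|A'|$. By Cauchy--Schwarz and \eqref{eq.setup},
\[
\iint|cA'\cap c'A'|\,d\mu(c)\,d\mu(c')=\int f^2\geq\frac{|A'|^2}{|AC|}\geq K\la'|A|\geq6\la'|A|.
\]
Hence there is $c'\in C\subset[1,3]$ with
\[
\int|A'\cap(c/c')A'|\,d\mu(c)\geq2\la'|A|.
\]
The integrand is always at most $|A|$, and it is less than $\la'|A|$ when $c\in C\setminus c'G$. So $\mu(c'G)\geq\la'$. The probability measure $\nu(E)=\mu(c'(E\cap G))/\mu(c'G)$ on $G$ then satisfies $\nu(I)\leq3K|I|^\ka/\la'$ for every interval $I$, and $3K\leq K^2$.
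\end{proof}

\step{4}{Using the small sumset}
Given $g_1,g_2,\ldots\in[1/3,3]$, define compact sets by $A_0=A$, $M_0=B$ and
\[
A_{j+1}=A_j\cap g_{j+1}A_j,\qquad M_{j+1}=M_j+g_{j+1}M_j.
\]
Put $\la_j=K^{2-2^{j+1}}$, so that $\la_0=1$ and $\la_{j+1}=(\la_j/K)^2$.

\begin{claim}\label{claim.sum}
If $0\leq j\leq m$ and $|A_j|\geq\la_j|A|$, then $|M_j|<L^{-p}$.
\end{claim}
\begin{proof}
For $S\subset\{1,\dots,j\}$ write $g_S=\prod_{i\in S}g_i$, with $g_\emptyset=1$. Unwinding the definitions,
\[
A_j=\bigcap_Sg_SA,\qquad M_j=\sum_Sg_SB.
\]
Let $Y=\bigcup_Sg_SB$. For each of the $2^j$ sets $S$ we have $A_j+g_SB\subset g_S(A+B)$ and $g_S\leq3^j$. Therefore
\[
|A_j+Y|\leq6^jK|A|\leq6^jK^{2^{j+1}}|A_j|.
\]
Since $M_j$ lies in a translate of $\Sigma_{2^j}(Y)$, Lemma \ref{lem.pr} together with \eqref{eq.KL} and \eqref{eq.setup} gives
\[
|M_j|\lesssim_mK^{4^{j+1}}|A|\leq L^{1/2-2p}\leq L^{-p-1/2}.
\]
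For small $\de$, the factor $L^{-1/2}$ absorbs the implicit constant.
\end{proof}

\step{5}{Iterating}
We choose $g_1,\dots,g_m$ one at a time so that, for $0\leq j\leq m$,
\begin{equation}\label{eq.induction}
|A_j|\geq\la_j|A|\qquad\text{and}\qquad|M_j|\geq L^j\de.
\end{equation}
The case $j=0$ holds by \eqref{eq.setup}. Suppose that \eqref{eq.induction} holds for some $j<m$. Since $K^2/\la_{j+1}=K^{2^{j+2}}\leq L$ by \eqref{eq.KL}, Claim \ref{claim.product} shows that
\[
G=\{g\in[1/3,3]:|A_j\cap gA_j|\geq\la_{j+1}|A|\}
\]
is $(\ka,L)$-Frostman. So is $M_j$, as it contains a translate of $B$. Moreover $0<|M_j|<L^{-p}$, by Claim \ref{claim.sum}. Proposition \ref{prop.growth} now provides $g_{j+1}\in G$ with $|M_j+g_{j+1}M_j|>L|M_j|$, which gives \eqref{eq.induction} for $j+1$.

At $j=m$ we obtain $|M_m|\geq\de^{1-m\eta}\geq1$, whereas Claim \ref{claim.sum} gives $|M_m|<L^{-p}<1$. This contradiction proves the theorem. \qed

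\end{document}
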